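# A short proof of the generalized law of the iterated logarithm for the infinite horizon Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bálint and Terhesiu proved an almost sure invariance principle and a generalized law of the iterated logarithm for the periodic Lorentz gas with infinite horizon. We derive both by elementary probability from three standard facts about the billiard. Up to a square integrable error, the displacement between regeneration times is a Gaussian vector with random covariance, so the walk can be compared directly with time-changed Brownian motions. The argument also gives the optimal rate: a single coupling has error $o(c_n)$ for every nondecreasing sequence with $\sum c_n^{-2}<\infty$.

## 1. Introduction

Remove from $\mathbb T^2$ finitely many disjoint closed convex scatterers with $C^3$ boundaries and nonvanishing curvature. Let $(M,T,\mu)$ be the collision map with its ergodic Liouville probability. Lift the table to the plane ($d=2$) or to the tube $\mathbb R\times\mathbb T$ ($d=1$). We assume that the horizon is infinite and nondegenerate: there are two nonparallel corridors if $d=2$, and a corridor not orthogonal to the tube if $d=1$.

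Let $\kappa:M\to\mathbb Z^d$ be the cell-change function and $\Phi:M\to\mathbb R^d$ the flight function. We write $S_n$ for the $n$th Birkhoff sum of either. The two sums differ by a bounded amount, so it suffices to treat $\kappa$. Put $\kappa_j=\kappa\circ T^j$ and define the positive definite matrix $\Sigma$ by
$$\Sigma^2=\lim_{R\to\infty}\frac1{2\log R}\int_{|\kappa|\le R}\kappa\kappa^{\mathsf T}\,d\mu .$$
Write $Lt=\max(1,\log t)$, and for $C>0$ set
$$c_n^*=\sqrt{2C\,n\,Ln\,LLn\,\bigl(1+LLn\,\sin^2 LLLn\bigr)}.$$
Call a positive sequence $(c_n)$ *admissible* if it is eventually nondecreasing and $\sum c_n^{-2}<\infty$.

**Theorem.**

**(i)** *On an extension of $(M,\mu)$ there is a standard $d$-dimensional Brownian motion $W$ such that, for every admissible $(c_n)$, almost surely*
$$S_n=\sqrt{\log n}\;\Sigma W(n)+o(c_n).\tag{1}$$
*Moreover $S_n=\Gamma_nW(n)+o(c_n)$ almost surely, where $\Gamma_n=\sqrt{2\log c_n}\;\Sigma$.*

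**(ii)** *The sequence $(c_n^*)$ is admissible, and almost surely*
$$\limsup_{n\to\infty}\frac{|S_n|}{c_n^*}=\frac{\|\Sigma\|}{\sqrt C}\in(0,\infty).$$

**(iii)** *If $(c_n)$ is positive and nondecreasing with $\sum c_n^{-2}=\infty$, then no coupling satisfies (1).*

### Previous results

Szász and Varjú [SV] proved that $S_n/\sqrt{n\log n}\Rightarrow\mathcal N(0,\Sigma^2)$. Chernov and Dolgopyat [CD] proved the weak invariance principle. For independent summands with infinite variance, the strong approximation is due to Einmahl [E1, E2], and the sequence $c_n^*$ to Einmahl and Li [EL].

The main theorem of Bálint and Terhesiu [BT] consists of (ii) and the approximation $S_n=\Gamma_n\sum_{j<n}Z_j+o(c_n^*)$ with independent standard Gaussian vectors $Z_j$. This follows from (i) with $Z_j=W(j+1)-W(j)$. They write $\Gamma_n^2$ as a constant times $\log(c_n^*)\Sigma^2$. With the normalization $\sqrt{n\log n}$, used here and in [BT, §3], that constant is $2$.

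They also treat admissible sequences $c_n\asymp\sqrt{n\,Ln\,\ell_1(n)}$ with $\ell_1$ slowly varying, $\ell_1(n)\ll(LLn)^b$, and $\sum_n2^nLLn/c_{2^n}^2<\infty$. Theirs is the only earlier proof I know of.

### What is new

Part (i) removes these extra conditions, and its coupling does not depend on $(c_n)$. Part (iii) shows that the remaining condition is necessary.

The main contribution is the proof. The argument of [BT] runs Gouëzel's spectral blocking scheme [G] at three truncation levels. It uses anisotropic Banach spaces, Zaitsev's strong approximation theorem, a sharp fourth moment bound, and maximal inequalities proved with standard pairs. We use none of these, and we cite no limit theorem for the billiard and no strong approximation theorem. There are three steps.

1. Cut $(\kappa_j)$ into i.i.d. words (§3).
2. Replace the sum of a word, at an $L^2$ cost, by a linear combination of variables $\sqrt\theta Z$, with $\theta$ Pareto and $Z$ Gaussian (§4).
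3. Realize sums of such variables as Brownian motions at random times (§5).

Throughout, $\ll$ means $O(\cdot)$. We freely *glue* couplings: two couplings on standard Borel spaces with a common marginal can be realized on one space.

## 2. Three facts about the billiard

The tube displacement is the first coordinate of the planar one. We therefore take $\kappa$ to be $\mathbb Z^2$-valued, and do not use nondegeneracy, until the end of the proof of (1).

**(F1) One long flight** ([SV, Proposition 6], with the remainder from [PT, Lemma 4.2]). All but finitely many values of $\kappa$ lie in finitely many disjoint progressions $\{b_i+N\xi_i:N\ge1\}$, where the $\xi_i$ are the corridor directions. For some $\gamma_i>0$,
$$\mu(\kappa=b_i+N\xi_i)=\gamma_iN^{-3}+O(N^{-4}).$$
In particular $\Sigma^2=\frac12\sum_i\gamma_i\xi_i\xi_i^{\mathsf T}$. By time reversal, $\kappa$ and $-\kappa$ have the same law.

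**(F2) Two long flights** ([CD, (9.6)]). Uniformly in integers $l,l',r\ge1$,
$$\mu\bigl(\lfloor|\kappa_0|\rfloor=l,\ \lfloor|\kappa_r|\rfloor=l'\bigr)\ll l^{-9/4}\,l'^{-2}.$$

**(F3) The Young tower** ([Y, C]; see [MPT, §2] for this form). There are a probability space $(\Lambda,m)$, a countable partition $\alpha$, and an $m$-preserving map $F$ sending each $a\in\alpha$ bijectively onto $\Lambda$, with the following properties.

- For some $K>0$ and $\vartheta\in(0,1)$, the densities $\zeta_a=dF_*(m|_a)/dm$ satisfy $\operatorname{Lip}(\log\zeta_a)\le K$. The metric is $\vartheta^{s(y,y')}$, where $s\ge0$ is the first time at which the $\alpha$-itineraries of $y$ and $y'$ differ.
- Each $a\in\alpha$ carries a list of $\sigma(a)\ge1$ vectors, and $m(\sigma>n)$ decays exponentially.
- Choose $(y,\ell)$, with $0\le\ell<\sigma(y)$, according to the normalized product of $m$ and counting measure. Concatenate the lists along the itinerary of $y$ and delete the first $\ell$ vectors. The result has the law of $(\kappa_j)_{j\ge0}$ under $\mu$.

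Apart from the remainder in (F1), which is a geometric computation, these facts also underlie [BT].

## 3. Independent words

The following splitting construction is a version of those of Zweimüller [Z] and Korepanov [K]. Korepanov used it for invariance principles with bounded observables.

**Lemma 1.** *On an extension of $(M,\mu)$ there are random integers $0<t_0<t_1<\cdots$ such that the words $w_k=(\kappa_j)_{t_{k-1}\le j<t_k}$, $k\ge1$, are i.i.d. The length $h=t_1-t_0$ has moments of all orders.*

*Proof.* Put $A=(K+1)/(1-\vartheta)$ and $\varepsilon=e^{-A}/A$. Let $\mathcal C$ be the set of probability densities $\rho$ on $\Lambda$ with $\operatorname{Lip}(\log\rho)\le A$.

Suppose $y$ has density $\rho\in\mathcal C$. Given $y\in a$, the point $Fy$ has a density $\rho_a$ proportional to $\zeta_a\cdot\rho\circ(F|_a)^{-1}$. Hence $\operatorname{Lip}(\log\rho_a)\le K+\vartheta A=A-1$, and so $\rho_a\ge e^{-A}$. On $[-A,\infty)$ the function $z\mapsto\log(e^z-\varepsilon)$ has Lipschitz constant $A/(A-1)$. Therefore
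$$\rho_a=\varepsilon\cdot1+(1-\varepsilon)\rho_a'\qquad\text{with }\rho_a'\in\mathcal C.\tag{2}$$

Generate symbols from $\alpha$ as follows. In state $\rho$, output $a$ with probability $\int_a\rho\,dm$. Then toss an independent coin. With probability $\varepsilon$, make a *cut* and go to the state $1$. Otherwise go to the state $\rho_a'$.

By (2) and induction on $n$, the first $n$ symbols generated from $\rho$ have the law of the first $n$ symbols of the itinerary under $\rho\,dm$. The strings between consecutive cuts are i.i.d., because each starts from the state $1$.

Start from $\rho=1$, but change the first draw: choose $(a,\ell)$, $0\le\ell<\sigma(a)$, with probability proportional to $m(a)$. Replace each symbol by its list and delete the first $\ell$ vectors. By (F3) the result has the law of $(\kappa_j)$, and we glue it to $(M,\mu)$. Let the $t_k$ be the positions of the cuts.

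Since $m$ is invariant, $\mathbb P(h>n^2)\le(1-\varepsilon)^n+n\,m(\sigma>n)$, which gives the moments. ∎

Put $\bar h=\mathbb Eh$. For $f\ge0$ and $r\ge0$ we have the Kac formula
$$\mathbb E\sum_{t_0\le j<t_1}f(\kappa_j,\kappa_{j+r})=\bar h\int f(\kappa_0,\kappa_r)\,d\mu.\tag{3}$$
Indeed, both sides are the almost sure limit of $k^{-1}\sum_{t_0\le j<t_k}f(\kappa_j,\kappa_{j+r})$. For the left side, apply the ergodic theorem to the sequence $(w_k)$. For the right side, apply it to $T$ and use $t_k/k\to\bar h$.

**Lemma 2.** $\displaystyle\ \mathbb E\sum_{t_0\le i<j<t_1}|\kappa_i||\kappa_j|<\infty$.

*Proof.* By (F1), the probability in (F2) is also $\ll l'^{-3}$. The geometric mean of the two bounds, with weights $12/13$ and $1/13$, is $(ll')^{-27/13}$. Hence the products $|\kappa_0||\kappa_r|$, $r\ge1$, are bounded in $L^p(\mu)$ for every $p<14/13$. Hölder's inequality with $p=21/20$, together with (3), gives
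$$\mathbb E\sum_{t_0\le j<t_1}|\kappa_j||\kappa_{j+r}|\,1_{\{h>r\}}\ll\bigl(\mathbb E[h\,1_{\{h>r\}}]\bigr)^{1/21}.$$
This is summable over $r\ge1$ by Lemma 1. ∎

## 4. Replacing a word by a Gaussian mixture

We compare laws by transporting mass, with the origin as a free reservoir, as in [GMS]. For finite measures on a Euclidean space, write $\nu\approx\nu'$ if there is a finite measure $\pi$ on pairs $(x,y)$ whose marginals agree with $\nu$ and $\nu'$ off the origin, and whose *cost* $\int|x-y|^2d\pi$ is finite.

This is an equivalence relation. For transitivity, add mass at $(0,0)$ so that the two middle marginals coincide, and glue. The relation respects finite sums and linear images. It is unaffected by translating a measure or by discarding a part with finite second moment. We need two more properties.

**(a)** *If $\nu\approx\nu'$ are probability measures, they have a coupling of finite cost.*

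Keep the part of $\pi$ on $\{x\ne0,\,y\ne0\}$. The unmatched parts of $\nu$ and $\nu'$ have equal masses and finite second moments. Couple them arbitrarily.

**(b)** *If finite measures $\nu,\nu'$ on $(0,\infty)$ both have tail $\beta t^{-2}+O(t^{-3})$, with $\beta>0$, then $\nu\approx\nu'$.*

Off the origin, $\nu$ is the image of Lebesgue measure on a sufficiently long interval $(0,u_0)$ under the quantile function
$$u\mapsto\inf\{t\ge0:\nu(t,\infty)\le u\}=\sqrt{\beta/u}+O(1).$$
The same holds for $\nu'$, and the two quantile functions differ by a bounded amount.

That an excursion is dominated by its longest flight is a key idea of [SV]. We use it in the following form.

**Lemma 3.** *Let $(U_i)$ be a nonempty random list of vectors, of finite expected length, with $\mathbb E\sum_{i\ne j}|U_i||U_j|<\infty$. Let $\nu=\mathbb E\sum_i\delta_{U_i}$. Then*
$$\operatorname{law}\Bigl(\sum_iU_i\Bigr)\approx\nu,\qquad\mathbb P\Bigl(\sum_i|U_i|>2t\Bigr)\le\nu(|x|>t)+O(t^{-2}).$$

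*Proof.* Let $U_*$ be the first vector of maximal length, and let $R=\sum_{i\ne*}|U_i|$. For every $i$ we have $R\le\sum_{j\ne i}|U_j|$. Multiply by $|U_i|$ and sum over $i\ne*$ to get $\mathbb ER^2<\infty$. The measure
$$\pi=\mathbb E\Bigl[\delta_{(\sum_jU_j,\;U_*)}+\sum_{i\ne*}\delta_{(0,\,U_i)}\Bigr]$$
has the required marginals and cost at most $2\,\mathbb ER^2$. The tail bound follows from $\sum_i|U_i|=|U_*|+R$. ∎

Let $X_k$ be the sum of the vectors in $w_k$, and $\psi_k$ the sum of their lengths. By Lemma 2 and (3), Lemma 3 applies to $w_1$ with $\nu=\bar h\operatorname{law}(\kappa)$. Together with (F1) and (3), this gives
$$\operatorname{law}(X_1)\approx\bar h\operatorname{law}(\kappa),\qquad\mathbb P(\psi_1>t)\ll t^{-2},\qquad\mathbb EX_1=0.\tag{4}$$

Our model variable is $Y=\sqrt\theta\,Z$. Here $Z$ is standard normal, and $\theta$ is independent of $Z$ with $\mathbb P(\theta>t)=1/t$ for $t\ge1$. The variable $Y$ is symmetric, and $\mathbb P(|Y|>t)=\mathbb E\min(1,Z^2/t^2)$. Hence
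$$\mathbb P(|Y|>t)\le t^{-2},\qquad\mathbb P(Y>t)=\tfrac12t^{-2}+O(t^{-4}).\tag{5}$$

**Proposition 4.** *Let $u_i=\sqrt{\bar h\gamma_i/2}\;\xi_i$. One can couple $X_1$ with independent copies $Y^i$ of $Y$ so that $X_1-\sum_iu_iY^i$ is centered and square integrable.*

*Proof.* Let $\nu_i$ be the measure on $\mathbb R$ giving mass $\frac12\bar h\,\mu(\kappa=b_i+N\xi_i)$ to each of the points $\pm N$, $N\ge1$. Each of its two tails is $\frac14\bar h\gamma_it^{-2}+O(t^{-3})$. By (5) and (b), $\nu_i\approx\operatorname{law}(\sqrt{\bar h\gamma_i/2}\,Y)$.

Write $\operatorname{law}(\kappa)=\frac12\operatorname{law}(\kappa)+\frac12\operatorname{law}(-\kappa)$. Discarding the finitely many exceptional values and the translations $\pm b_i$, we obtain
$$\bar h\operatorname{law}(\kappa)\approx\sum_i(t\mapsto t\xi_i)_*\nu_i\approx\sum_i\operatorname{law}(u_iY^i)\approx\operatorname{law}\Bigl(\sum_iu_iY^i\Bigr).$$
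The last step is Lemma 3 again, which applies because the $Y^i$ are independent and integrable. Now use (4) and (a). ∎

## 5. The model walk

Let $J_q=(e^{q-1},e^q]$ for $q\ge1$. Call a sequence of random vectors $(D_k)$ *negligible* if
$$\mathbb P\Bigl(\max_{k\in J_q}|D_k|>x\Bigr)\ll e^q/x^2\qquad\text{uniformly in }q\ge1,\ x>0.\tag{6}$$

If $(c_n)$ is admissible, Cauchy condensation gives $\sum_qe^q/c^2_{\lceil e^{q-1}\rceil}<\infty$. In particular $\sqrt n=o(c_n)$. By Borel–Cantelli, every negligible sequence satisfies $D_k=o(c_k)$ almost surely.

Partial sums of centered, square integrable i.i.d. vectors are negligible, by Kolmogorov's inequality. So is $(\psi_k)$, by (4) and a union bound.

**Proposition 5.** *There are i.i.d. copies $Y_k$ of $Y$ and a standard real Brownian motion $W$ such that $Y_1+\dots+Y_k-\sqrt{\log k}\,W(k)$ is negligible.*

*Proof.* Take copies $\theta_1,\theta_2,\dots$ of $\theta$ and standard Brownian motions $B_1,B_2,\dots$, all independent. We give each scale $J_s$ of $\theta$ its own clock, and set
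$$\Theta_s(k)=\sum_{j\le k}\theta_j1_{\{\theta_j\in J_s\}},\qquad Y_k=\sum_{s\ge1}\bigl[B_s(\Theta_s(k))-B_s(\Theta_s(k-1))\bigr].$$
Exactly one clock moves at each step. Given $(\theta_j)$, the $Y_k$ are therefore independent with laws $\mathcal N(0,\theta_k)$. So they are i.i.d. copies of $Y$. Every clock has mean speed one:
$$\mathbb E[\theta1_{\{\theta\in J_s\}}]=1,\qquad\mathbb E[\theta^21_{\{\theta\in J_s\}}]\le e^s.\tag{7}$$

Define a standard Brownian motion $W$ by $W=B_1$ on $[0,1]$ and
$$dW=r^{-1/2}(dB_1+\dots+dB_r)\quad\text{on }J_r.$$

Fix $q$ and put $n=e^q$. For $k\in J_q$, the difference in the proposition equals
$$\sum_{j\le k}Y_j1_{\{\theta_j>n\}}+\sum_{s\le q}\bigl[B_s(\Theta_s(k))-B_s(k)\bigr]+\Bigl[\sum_{s\le q}B_s(k)-\sqrt{\log k}\,W(k)\Bigr].$$
We check (6) for each term. For the last two, it suffices to show that the maximum over $k\in J_q$ has $L^2$ norm $\ll\sqrt n$.

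*First term.* The number $N$ of indices $j\le n$ with $\theta_j>n$ is binomial with mean at most $1$, so $\mathbb EN^3\le5$. Given this set of indices, each corresponding $Y_j$ has the law of $\sqrt n\,Y$. If the maximum exceeds $x$, one of these $|Y_j|$ exceeds $x/N$. By (5), this has probability at most $\mathbb E[N^3]\,n/x^2\le5n/x^2$.

*Second term.* Let $\phi(\delta)=\delta^{1/4}+\delta$. For a standard Brownian motion $B$, the variable
$$H=\sup_{0\le u\le1,\ t\ge0,\ t\ne u}\frac{|B(t)-B(u)|}{\phi(|t-u|)}$$
is in $L^2$. For $t\le2$ this is Kolmogorov's continuity theorem. For $t>2$ it holds because $\sup_{t\ge1}|B(t)|/t$ has the law of $\sup_{t\le1}|B(t)|$.

Let $H_s$ be this variable for the Brownian motion $t\mapsto n^{-1/2}B_s(nt)$, and let $\Delta_s=n^{-1}\max_{k\le n}|\Theta_s(k)-k|$. Then
$$\max_{k\le n}|B_s(\Theta_s(k))-B_s(k)|\le\sqrt n\,H_s\,\phi(\Delta_s).$$
By (7) and Doob's inequality, $\|\Delta_s\|_2\le2e^{(s-q)/2}$. Also $H_s$ is independent of $\Delta_s$, and $\|\phi(\Delta_s)\|_2\le\phi(\|\Delta_s\|_2)$. So the right side has $L^2$ norm $\ll\sqrt n\,e^{(s-q)/8}$. The sum over $s\le q$ is $\ll\sqrt n$.

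*Third term.* The process $\sum_{s\le q}B_s-\sqrt q\,W$ has independent centered increments. On $J_r$, $r\le q$, its variance grows at rate $2(q-\sqrt{qr})\le2(q-r)$. On $[0,1]$ the rate is the same as on $J_1$. Its variance at time $n$ is therefore at most $2\sum_{r\le q}(q-r)e^r\ll n$. Apply Doob's inequality to this process and to $W$, and use $|\sqrt q-\sqrt{\log k}|\le1$ for $k\in J_q$. ∎

## 6. Proof of the theorem

### Part (i)

Apply Proposition 4 independently for each $k$. This couples $(X_k)$ with an i.i.d. array $(Y_k^i)$. Apply Proposition 5 independently for each $i$. This couples the array with independent Brownian motions $W_i$. Glue these couplings to the space of Lemma 1.

The process $G=\sum_iu_iW_i$ is a Brownian motion with covariance $\sum_iu_iu_i^{\mathsf T}=\bar h\Sigma^2$. The vectors $X_k-\sum_iu_iY_k^i$ are i.i.d., centered and square integrable. By §5, for every admissible $(c_n)$, almost surely
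$$X_1+\dots+X_k=\sqrt{\log k}\,G(k)+o(c_k),\qquad\psi_k=o(c_k).$$

For large $n$, define $k=k(n)$ by $t_k\le n<t_{k+1}$. Then $k+1\le n$, so
$$S_n=S_{t_0}+X_1+\dots+X_k+O(\psi_{k+1})=\sqrt{\log k}\,G(k)+o(c_n).$$

It remains to replace $k$ by $n/\bar h$. The argument is pathwise, so dependence between $G$ and $(t_k)$ does not matter. Since $h\in L^2$, the Marcinkiewicz–Zygmund law gives $k=n/\bar h+o(n^{2/3})$. Gaussian tail bounds and Borel–Cantelli give
$$\sup_{|t-n/\bar h|\le n^{2/3}}|G(t)-G(n/\bar h)|=O(n^{2/5}).$$
Also $\sqrt{\log n}-\sqrt{\log k}=O(1/\sqrt{\log n})$ and $G(n/\bar h)=O(\sqrt{n\,LLn})$. Hence
$$\sqrt{\log k}\,G(k)=\sqrt{\log n}\,G(n/\bar h)+o(\sqrt n).$$

If $d=1$, now take first coordinates. In both cases $W(t)=\Sigma^{-1}G(t/\bar h)$ is a standard Brownian motion, and (1) follows.

For the second form, put $\omega_n=c_n/\sqrt n\to\infty$. For large $n$,
$$0\le\sqrt{2\log c_n}-\sqrt{\log n}\le\frac{\log\omega_n}{\sqrt{\log n}}\le\frac{c_n}{\sqrt{n\log n}}.$$
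Since $W(n)=o(\sqrt{n\log n})$ almost surely, the two Gaussian terms differ by $o(c_n)$. ∎

### Part (ii)

Put $g(t)=1+LLt\,\sin^2LLLt$. Since $g\ge1$ and $tg'(t)\to0$, the function $tg(t)$ is eventually increasing, and so is $c_n^*$. The substitution $y=LLLt$ reduces the convergence of $\sum(c_n^*)^{-2}$ to that of
$$\int^\infty\frac{dy}{1+e^y\sin^2y}.$$
The interval $|y-j\pi|\le\pi/2$ contributes $\ll\int_{\mathbb R}(1+e^{j\pi}z^2)^{-1}dz\ll e^{-j\pi/2}$. So $(c_n^*)$ is admissible, and (1) gives
$$\frac{|S_n|}{c_n^*}=\frac1{\sqrt{Cg(n)}}\cdot\frac{|\Sigma W(n)|}{\sqrt{2n\,LLn}}+o(1).$$
As $g\ge1$, the classical law of the iterated logarithm gives the upper bound $\|\Sigma\|/\sqrt C$.

For the lower bound, let $B$ be the component of $W$ along a top unit eigenvector of $\Sigma$, so that $|\Sigma W|\ge\|\Sigma\|\,|B|$. Fix an integer $\lambda\ge4$. Call $k$ *good* if $LL(\lambda^k)\in[e^{j\pi},e^{j\pi}+1]$ for some integer $j\ge1$.

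For such $k$ we have $0\le LLL(\lambda^k)-j\pi\le e^{-j\pi}$, so $g(\lambda^k)\to1$ along good $k$. The good integers fill intervals $[x,ex]$ with $x$ arbitrarily large, so $\sum_{k\text{ good}}1/k=\infty$.

The events
$$B(\lambda^k)-B(\lambda^{k-1})>(1-\lambda^{-1})\sqrt{2\lambda^k\log k}$$
are independent. Their probabilities are $k^{-(1-1/\lambda)+o(1)}$, which exceeds $1/k$ for large $k$. So almost surely they occur for infinitely many good $k$.

Moreover $LL(\lambda^k)\sim\log k$, and the classical law gives $|B(\lambda^{k-1})|\le(\lambda^{-1/2}+o(1))\sqrt{2\lambda^k\log k}$. Therefore
$$\limsup_{n\to\infty}\frac{|S_n|}{c_n^*}\ge(1-\lambda^{-1}-\lambda^{-1/2})\frac{\|\Sigma\|}{\sqrt C}.$$
Let $\lambda\to\infty$. ∎

This completes the proof of the theorem of [BT]. It remains to show that the rate is optimal.

### Part (iii)

Replacing $c_n$ by $\max(c_n,\sqrt n)$ preserves the divergence of $\sum c_n^{-2}$, by Cauchy condensation. So assume $c_n\ge\sqrt n$.

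Use the notation of the proof of Lemma 3 for the word $w_1$. At most $(R/t)^21_{\{R>t\}}$ of its vectors other than $U_*$ are longer than $t$. Hence, for large $t$,
$$\mathbb P(|U_*|>t)\ge\bar h\,\mu(|\kappa|>t)-o(t^{-2})\gg t^{-2}.$$

Fix an integer $b>\bar h$. By the second Borel–Cantelli lemma, infinitely many words $w_k$ contain a vector longer than $c_{bk}$. Since $t_k\le bk$ eventually, $\mu$-almost surely $|\kappa_n|>c_{n+1}$ infinitely often.

For any Brownian motion $W$, the increments of $\sqrt{\log n}\,\Sigma W(n)$ are almost surely $O(\log n)=o(c_n)$. So (1) cannot hold. ∎

### Remarks on the constants

1. In [BT], the constant in $c_n^*$ is defined by $\mu(|\kappa|>t)\sim Ct^{-2}$. By (F1) it equals $\operatorname{tr}\Sigma^2$. The limit in (ii) is then $\|\Sigma\|/\sqrt{\operatorname{tr}\Sigma^2}$, which is $1$ for the tube.

2. Part (i) also recovers the central limit theorem of [SV], and so confirms that $\Sigma^2$ is its covariance. Any sequence of integers tending to infinity has an increasing subsequence $(n_i)$ with $\sum1/\log n_i<\infty$. The sequence equal to $\sqrt{n_i\log n_i}$ on $(n_{i-1},n_i]$ is admissible. So (1) gives $S_{n_i}/\sqrt{n_i\log n_i}\Rightarrow\mathcal N(0,\Sigma^2)$.
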